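\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ob}{\overline{\Omega}}
\def\epsilon{\varepsilon}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Existence and log-concavity near the principal eigenvalue: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Hamel and Nadirashvili proved that the equation $\Delta u+(\lambda_1+\epsilon)u=\delta g(x,u,\nabla u)$, with a sublinear term $g$, has positive Dirichlet solutions, that these approach the principal eigenspace as the parameters vanish at the same rate, and that they are then log-concave if the domain is strictly convex. We give a short proof of their full theorem. One linear estimate leads to a fixed point argument common to both signs of $\epsilon$, and it shows directly that every solution is within $O(|\epsilon|)$ of a principal eigenfunction. Log-concavity then follows from a condition which is open in $C^2(\Ob)$.
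\end{abstract}


\section{Introduction and main results}\label{intro}

The subject of this note is a theorem of Hamel and Nadirashvili~\cite{HN} on the existence, the limit and the shape of positive solutions of semilinear Dirichlet problems near the principal eigenvalue. Our aim is to simplify its proof while keeping the whole statement.

Let $\Omega\subset\R^N$, $N\ge1$, be a bounded connected open set of class $C^{1,1}$, with outward unit normal $\nu$. We write $\lambda_1$ for the first Dirichlet eigenvalue of $-\Delta$, which is simple, and $\varphi\in C^\infty(\Omega)\cap C^1(\Ob)$ for the positive eigenfunction with $\max\varphi=1$. By Hopf's lemma, $\nu\cdot\nabla\varphi<0$ on $\partial\Omega$. The problem under study is
\begin{equation}\label{eq}
\left\{\begin{array}{rcll}
\Delta u+(\lambda_1+\epsilon)u&=&\delta\,g(x,u,\nabla u)&\text{in }\Omega,\\
u&>&0&\text{in }\Omega,\\
u&=&0&\text{on }\partial\Omega,
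\end{array}\right.
\end{equation}
where $\epsilon,\delta\in\R$ and $g:\Ob\times[0,+\infty)\times\R^N\to\R$ is such that
\begin{equation}\label{hypg}
\left\{\begin{array}{l}
g\text{ is H\"older continuous on each compact set},\\[2pt]
g(x,s,p)\text{ is non-decreasing in }s,\text{ and positive for }s>0,\\[2pt]
g(x,s,p)/s\text{ tends to }+\infty\text{ as }s\to0^+\text{ and to }0\text{ as }s\to+\infty,\\
\qquad\text{uniformly in }(x,p).
\end{array}\right.
\end{equation}
The notion of solution is that of~\cite{HN}. Since $0\le g\le C(1+s)$, weak $H^1_0(\Omega)$ solutions lie in $W^{2,q}(\Omega)$ for all $q<\infty$ and are classical, by standard elliptic regularity.

\begin{theorem}[Hamel and Nadirashvili]\label{th1}
Assume~\eqref{hypg}, and let $\varphi_1$ be any positive multiple of $\varphi$.
\begin{enumerate}
\item[(i)] Problem~\eqref{eq} is solvable whenever $\epsilon<0$ and $\delta<0$. Given $A\ge1$, there is $\epsilon_0>0$ such that it is also solvable whenever $0<\epsilon<\epsilon_0$ and $\delta/\epsilon\in[A^{-1},A]$.
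\item[(ii)] Suppose that $g=g(x,s)$, and that $s\mapsto g(x,s)/s$ is strictly decreasing in $(0,+\infty)$ for each $x\in\Omega$. Given $c>0$, there is $B=B(\Omega,g,c,\varphi_1)>0$ such that all solutions of~\eqref{eq} tend to $B\varphi_1$ in $C^1(\Ob)$ as $\epsilon\to0$, $\epsilon\ne0$, and $\delta/\epsilon\to c$.
\item[(iii)] Suppose that $\Omega$ is of class $C^{2,\alpha}$, $0<\alpha<1$, and strictly convex, meaning that it is convex and the principal curvatures of $\partial\Omega$ are positive. Given $A\ge1$, there is $\epsilon_0'>0$ such that $\log u$ is concave for every solution $u$ of~\eqref{eq} with $|\epsilon|\le\epsilon_0'$ and $\delta=\mu\epsilon$, $\mu\in[A^{-1},A]$.
\end{enumerate}
\end{theorem}

\subsection*{Comments on the concavity statement}

Brascamp and Lieb~\cite[Section~6]{BL} proved that \emph{$\log\varphi$ is concave when $\Omega$ is bounded and convex}. This is the only concavity theorem that we quote. Stronger properties of $\varphi$ are known, see~\cite{AC,LV} and the recent papers~\cite{CF2,LT,QSW}, but they will not be needed.

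The plan of deducing part~$(iii)$ from closeness to $\varphi$ in $C^2(\Ob)$ is that of~\cite{HN}; see also~\cite{CF1} for a perturbation result with Robin conditions. In~\cite{HN}, the negative definiteness of $D^2\log\varphi$ is taken from Lee and V\'azquez~\cite{LV}, and one then follows a sequence of points and directions where log-concavity would fail. Here we prove the definiteness in a few lines, by applying the strong maximum principle to a second derivative in a fixed direction. This is an elementary instance of the constant rank method~\cite{CaF,KL}, and the identity behind it is well known, see for instance~\cite[Section~2]{LT}. We then combine it with the classical boundary computation of~\cite{CS,Ko} into the positivity of one continuous function on a compact set, which is obviously stable under perturbation.

\subsection*{Comments on existence and convergence, and the linear estimate}

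The proof in~\cite{HN}, the only one known to us, uses two fixed point constructions. The one for $\epsilon<0$ involves an auxiliary super-solution. The one for $\epsilon>0$ involves a quantified anti-maximum principle, obtained by an energy estimate, a bootstrap and a compactness argument. A second round of energy estimates and bootstrap gives the convergence.

We keep the use of Schauder's theorem between a multiple of $\varphi$ and a constant, but we divide the equation by $\epsilon$. Set
$$W:=W^{2,2N}(\Omega)\cap W^{1,2N}_0(\Omega),\qquad m(f):=\frac{\int_\Omega f\varphi}{\int_\Omega\varphi^2},$$
and, for $f\in C(\Ob)$, let $S_\epsilon f$ denote the solution $v\in W$ of
$$\Delta v+(\lambda_1+\epsilon)v=\epsilon f,$$
when it exists and is unique. For $\epsilon\neq0$, the solutions of~\eqref{eq} are then the positive solutions of
\begin{equation}\label{fix}
u=S_\epsilon F(u),\quad\text{where}\quad F(u):=\mu\,g(\cdot,u,\nabla u)\quad\text{and}\quad\mu:=\delta/\epsilon.
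\end{equation}
The gain is that $S_\epsilon$ stays bounded as $\epsilon\to0$, and differs by $O(|\epsilon|)$ from the projection $f\mapsto m(f)\varphi$. Throughout, $\|v\|:=\|v\|_\infty+\|\nabla v\|_\infty+[\nabla v]_{1/2}$ is the norm of $C^{1,1/2}(\Ob)$.

\begin{pro}\label{pro}
{\rm(a)} For each $\epsilon<0$, the operator $S_\epsilon$ is well defined and order-preserving, $S_\epsilon\varphi=\varphi$, and $\|S_\epsilon f\|\le K_\epsilon\|f\|_\infty$ for some constant $K_\epsilon>0$.

{\rm(b)} There are $\epsilon_*,K_*>0$, depending only on $\Omega$, such that, for $0<|\epsilon|\le\epsilon_*$, the operator $S_\epsilon$ is well defined and, for all $f\in C(\Ob)$,
\begin{gather}
m(S_\epsilon f)=m(f),\qquad\|S_\epsilon f\|\le K_*\|f\|_\infty,\label{lin1}\\
\|S_\epsilon f-m(f)\varphi\|\le K_*|\epsilon|\,\|f\|_\infty,\label{lin2}\\
|S_\epsilon f-m(f)\varphi|\le K_*|\epsilon|\,\|f\|_\infty\,\varphi\quad\text{in }\Omega.\label{lin3}
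\end{gather}
\end{pro}

We claim no novelty for this proposition, whose proof is included. Splitting off the component along $\varphi$ goes back to the anti-maximum principle of Cl\'ement and Peletier~\cite{CP}, and it is used quantitatively in~\cite{FHT}. See also~\cite{AG} for an operator approach and~\cite{Bo} for a uniform principle for the $p$-Laplacian. Our point is that this one estimate gives both the existence of solutions and all the bounds needed for their convergence.

Besides the theorem of Brascamp and Lieb, the maximum principle and the Sobolev embeddings, we use the following results from~\cite{GT}.
\begin{itemize}
\item For $1<q<\infty$, $\Delta$ is an isomorphism from $W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega)$ onto $L^q(\Omega)$ (Theorem~9.15 and Lemma~9.17).
\item If $\Omega$ is of class $C^{2,\gamma}$, $0<\gamma<1$, then $\Delta$ is an isomorphism from $\{v\in C^{2,\gamma}(\Ob):v=0\text{ on }\partial\Omega\}$ onto $C^{0,\gamma}(\Ob)$ (Theorems~6.6 and~6.14).
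\item A continuous map of a non-empty closed convex subset of a Banach space into itself, with relatively compact image, has a fixed point (Schauder's theorem, Corollary~11.2).
\end{itemize}


\section{The linear estimate: proof of Proposition~\ref{pro}}\label{sec2}

Let $Y:=L^{2N}(\Omega)$ and $L:=\Delta+\lambda_1$. For every $\epsilon$, the operator $L+\epsilon:W\to Y$ is a compact perturbation of an isomorphism, so it is Fredholm of index zero. Recall also that $W$ embeds into $C^{1,1/2}(\Ob)$.

(a) Let $\epsilon<0$, and let $v\in W$ satisfy $(L+\epsilon)v\le0$. Testing with $v^-:=\max(-v,0)$ gives
$$|\epsilon|\int_\Omega(v^-)^2\le\int_\Omega|\nabla v^-|^2-(\lambda_1+\epsilon)\int_\Omega(v^-)^2\le0,$$
so $v\ge0$. Hence $L+\epsilon$ is injective, thus an isomorphism, and $S_\epsilon=\epsilon(L+\epsilon)^{-1}$ is bounded and order-preserving. Finally, $(L+\epsilon)\varphi=\epsilon\varphi$.

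(b) Let $W^\perp$ and $Y^\perp$ be the kernels of $m$ in $W$ and $Y$. The kernel of $L$ is $\R\varphi$, so its range has codimension one. By Green's formula this range lies in $Y^\perp$, so it equals $Y^\perp$. Thus $L:W^\perp\to Y^\perp$ is an isomorphism. By the Neumann series, so is $L+\epsilon:W^\perp\to Y^\perp$ for $|\epsilon|\le\epsilon_*$, with $\epsilon_*>0$ small, and its inverse $R_\epsilon$ is bounded uniformly in $\epsilon$. On $\R\varphi$, the operator $L+\epsilon$ is multiplication by $\epsilon$. So $S_\epsilon$ is well defined for $0<|\epsilon|\le\epsilon_*$, and
$$S_\epsilon f=m(f)\varphi+\epsilon\,R_\epsilon\big(f-m(f)\varphi\big).$$
This proves~\eqref{lin1} and~\eqref{lin2}. By Hopf's lemma, $\operatorname{dist}(\cdot,\partial\Omega)\le C\varphi$, whence $|v|\le C\|\nabla v\|_\infty\varphi$ for all $v\in W$. Thus~\eqref{lin3} follows from~\eqref{lin2} after enlarging $K_*$.\hfill$\Box$


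\section{Proof of Theorem~\ref{th1}, part~$(i)$: one fixed point argument for both signs}\label{sec3}

Given $A\ge1$ and $K>0$, assumption~\eqref{hypg} provides $0<\sigma\le\beta$ such that $g(x,s,p)\ge2As$ for $s\le\sigma$ and $g(x,s,p)\le s/(2AK)$ for $s\ge\beta$. As $g$ is non-decreasing in $s$, we get
\begin{equation}\label{growth}
2\min(s,\sigma)\le\mu\,g(x,s,p)\le\frac{\max(s,\beta)}{2K}\quad\text{for all }(x,s,p)\text{ and all }\mu\in[A^{-1},A].
\end{equation}
If $\epsilon$ and $\delta$ are negative, we take $A:=\max(\mu,1/\mu)$ and $K:=K_\epsilon$. If they are positive, $A$ is given, we take $K:=K_*$, and we assume that $\epsilon\le\epsilon_0$, where
\begin{equation}\label{eps0}
\epsilon_0:=\min(\epsilon_*,\sigma/\beta).
\end{equation}

The set $E:=\{v\in C^1(\Ob):\sigma\varphi\le v\le\beta\}$ is non-empty, closed and convex in $C^1(\Ob)$. Let $v\in E$ and $f:=F(v)$. Since $\varphi\le1$, \eqref{growth} gives
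$$2\sigma\varphi\le f\le\frac{\beta}{2K},\qquad\text{and so}\qquad\|S_\epsilon f\|\le\frac\beta2.$$
If $\epsilon<0$, then $S_\epsilon f\ge S_\epsilon(2\sigma\varphi)=2\sigma\varphi$. If $0<\epsilon\le\epsilon_0$, then $m(f)\ge2\sigma$ and~\eqref{lin3} give
$$S_\epsilon f\ge\Big(2\sigma-\frac{\epsilon\beta}{2}\Big)\varphi\ge\sigma\varphi.$$
In both cases, $S_\epsilon\circ F$ maps $E$ into itself. It is continuous, because $g$ is uniformly continuous on compact sets. Its image is bounded in $C^{1,1/2}(\Ob)$, hence relatively compact in $C^1(\Ob)$. By Schauder's theorem it has a fixed point $u\ge\sigma\varphi$, which solves~\eqref{eq}.\hfill$\Box$


\section{Proof of Theorem~\ref{th1}, parts~$(ii)$-$(iii)$: limit and concavity of the solutions}\label{sec4}

Fix $A\ge1$, take $K:=K_*$, and let $\sigma$, $\beta$, $\epsilon_0$ be as in~\eqref{growth}-\eqref{eps0}. Both remaining parts rest on the following estimate.

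\begin{lemma}\label{lem1}
Let $0<|\epsilon|\le\epsilon_0$ and $\delta/\epsilon\in[A^{-1},A]$. If $u$ is any solution of~\eqref{eq} and $t:=m(u)$, then
$$\|u\|\le\frac\beta2,\qquad\|u-t\varphi\|\le\frac{\beta|\epsilon|}{2},\qquad\frac\sigma2\le t\le\beta.$$
\end{lemma}

\begin{proof}
Let $f:=F(u)$, so that $u=S_\epsilon f$ and $t=m(f)>0$. By~\eqref{lin1} and~\eqref{growth},
$$\|u\|_\infty\le\|u\|\le K\|f\|_\infty\le\tfrac12\max(\|u\|_\infty,\beta).$$
This forces $\|u\|_\infty\le\beta$, hence $\|u\|\le K\|f\|_\infty\le\beta/2$. The second bound now follows from~\eqref{lin2}, and it implies $|\max u-t|\le\sigma/2$. In particular, $t\le\beta$. If $u\le\sigma$ in $\Omega$, then $f\ge2u$ by~\eqref{growth}, and $t=m(f)\ge2t$, which is absurd. So $\max u>\sigma$ and $t\ge\sigma/2$.
\end{proof}

\noindent{\it Proof of part~$(ii)$.} We may take $\varphi_1=\varphi$, since another normalization only rescales $B$. Choose $A>\max(c,1/c)$. Let $u_n$ be solutions with $0\ne\epsilon_n\to0$ and $\mu_n:=\delta_n/\epsilon_n\to c$, and let $t_n:=m(u_n)$. By Lemma~\ref{lem1}, $t_n\in[\sigma/2,\beta]$ for large $n$, and $\|u_n-t_n\varphi\|\to0$. Passing to the limit in $t_n=\mu_n\,m(g(\cdot,u_n))$, we see that each limit point $B>0$ of $(t_n)$ satisfies
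$$c\int_\Omega\frac{g(x,B\varphi)}{B\varphi}\,\varphi^2\,dx=\int_\Omega\varphi^2\,dx.$$
The left-hand side is strictly decreasing in $B$. So this equation determines $B$ in terms of $\Omega$, $g$ and $c$, and $u_n\to B\varphi$ in $C^1(\Ob)$.\hfill$\Box$

\medskip
From now on, $\Omega$ is strictly convex and of class $C^{2,\alpha}$, so that $\varphi\in C^{2,\alpha}(\Ob)$. A subscript $\xi$ denotes differentiation along the unit vector $\xi$.

\begin{lemma}\label{lem2}
There is $\eta>0$ such that, if $w\in C^2(\Ob)$ is positive in $\Omega$ and $\|w-\varphi\|_{C^2(\Ob)}\le\eta$, then $D^2\log w$ is negative definite in $\Omega$.
\end{lemma}

\begin{proof}
On the compact set $\Ob\times\mathbb{S}^{N-1}$, consider the continuous function
$$Q_w(x,\xi):=\max\big\{w_\xi^2-w\,w_{\xi\xi},\ -w_{\xi\xi}\big\}.$$
If $w(x)>0$ and $Q_w(x,\xi)>0$, then the first entry is positive, which means that $(\log w)_{\xi\xi}(x)<0$. Since $Q_w\to Q_\varphi$ uniformly as $w\to\varphi$ in $C^2(\Ob)$, it is enough to check that $Q_\varphi>0$ everywhere.

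Let first $x\in\partial\Omega$. If $\xi$ is not tangent to $\partial\Omega$, the first entry equals $\varphi_\xi^2$, which is positive by Hopf's lemma. If $\xi$ is tangent, we differentiate $\varphi=0$ twice along a boundary curve with velocity $\xi$ at $x$. This gives $-\varphi_{\xi\xi}=\kappa|\nabla\varphi|>0$, where $\kappa>0$ is the normal curvature in the direction $\xi$.

Inside $\Omega$, the smooth function $v:=-\log\varphi$ is convex by~\cite{BL} and solves $\Delta v=\lambda_1+|\nabla v|^2$. Fix $\xi$ and set $h:=v_{\xi\xi}\ge0$. Differentiating the equation twice, we find
$$\Delta h-2\nabla v\cdot\nabla h=2\,|(D^2v)\,\xi|^2\le2(\Delta v)\,h,$$
because $H^2\le(\operatorname{tr}H)H$ for every symmetric matrix $H\ge0$. The coefficients are locally bounded, so the strong maximum principle gives $h>0$ or $h\equiv0$ in $\Omega$. In the latter case $v$ would be affine on each chord parallel to $\xi$, whereas $v\to+\infty$ at $\partial\Omega$. Hence $\varphi_\xi^2-\varphi\,\varphi_{\xi\xi}=\varphi^2h>0$ in $\Omega$.
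\end{proof}

\noindent{\it Proof of part~$(iii)$.} If $\epsilon=0$, then $\delta=0$ and $u$ is a positive multiple of $\varphi$, hence log-concave. Otherwise, assume $|\epsilon|\le\epsilon_0$ and let $t$ be as in Lemma~\ref{lem1}. The function $r:=u-t\varphi\in W$ satisfies
$$\Delta r=-\lambda_1r+\epsilon\,\big(F(u)-u\big).$$
Let $\theta\in(0,1]$ be a H\"older exponent of $g$ on $\Ob\times[0,\beta]\times[-\beta,\beta]^N$, and let $\gamma:=\min(\alpha,\theta/2)$. Since $\|u\|\le\beta/2$, the function $F(u)-u$ is bounded in $C^{0,\gamma}(\Ob)$ in terms of $\Omega$, $g$ and $A$ only. As $\|r\|\le\beta|\epsilon|/2$, the right-hand side above is $O(|\epsilon|)$ in $C^{0,\gamma}(\Ob)$. The Schauder theory then gives $r\in C^{2,\gamma}(\Ob)$ and $\|r\|_{C^2(\Ob)}\le C|\epsilon|$, with $C=C(\Omega,g,A)>0$. Therefore
$$\Big\|\frac ut-\varphi\Big\|_{C^2(\Ob)}\le\frac{2C|\epsilon|}{\sigma}\le\eta\qquad\text{if}\quad|\epsilon|\le\epsilon_0':=\min\Big(\epsilon_0,\frac{\sigma\eta}{2C}\Big).$$
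By Lemma~\ref{lem2}, $D^2\log u=D^2\log(u/t)$ is negative definite in $\Omega$. This completes the proof of Theorem~\ref{th1}.\hfill$\Box$

\begin{remark}
One of the open problems in~\cite{HN} asks for lower bounds on $\epsilon_0$ and $\epsilon_0'$. The above formulas give such bounds in terms of $A$, the growth and H\"older constants of $g$, and constants attached to the linear problem in $\Omega$, namely $\epsilon_*$, $K_*$, $\eta$ and the Schauder constant. We do not estimate the latter in terms of the geometry of $\Omega$.
\end{remark}


\end{document}
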